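\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\pet}{\textup{pro\'et}}

\begin{document}
\title[A short proof of the comparison theorem]{A Short Proof of the Comparison Theorem for the Pro-\'etale Fundamental Group}
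\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu and Zhang showed that the geometric covers of a scheme $X$ locally of finite type over $\CC$ are the algebraizable covering spaces of $X^\an$, and deduced that the topological fundamental group has dense image in the pro-\'etale one. We give a short proof, which needs no descent theorem, no induction on dimension and no Riemann Existence Theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a connected scheme locally of finite type over $\CC$, with a base point $x_0\in X(\CC)$. A covering space of the analytic space $X^\an$ is determined by its fiber over $x_0$ and the monodromy on that fiber. This gives the classical equivalence
\begin{equation}\label{eq:top}
\fbox{\begin{tabular}{c}covering spaces\\ of $X^\an$\end{tabular}}
\ \Longleftrightarrow\
\fbox{\begin{tabular}{c}sets on which\\ $\pi_1^\tp(X^\an,x_0)$ acts\end{tabular}}
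\end{equation}
Grothendieck's group $\pi_1^\et(X,x_0)$ plays the same role for finite \'etale covers \cite{SGA1}. To allow infinite fibers, B.~Bhatt and P.~Scholze considered the \emph{geometric covers} of $X$, namely the \'etale morphisms $Y\to X$ which satisfy the valuative criterion of properness \cite[Definition 7.3.1]{BS15}. Their \emph{pro-\'etale fundamental group} comes with an equivalence
\begin{equation}\label{eq:proet}
\fbox{\begin{tabular}{c}geometric covers\\ of $X$\end{tabular}}
\ \Longleftrightarrow\
\fbox{\begin{tabular}{c}discrete sets on which\\ $\pi_1^\pet(X,x_0)$ acts continuously\end{tabular}}
\end{equation}

J.-K.~Yu and L.~Zhang related these two classifications in \cite{YZ22}. The aim of this paper is to give a simpler proof of their two main theorems. A covering space of $X^\an$ is called \emph{algebraizable} if it is isomorphic to $Y^\an\to X^\an$ for some $X$-scheme $Y$ locally of finite type.

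\begin{mainthm}\label{thmI}
{\rm(cf.~\ref{forward}, \ref{backward} and \ref{ff})} The following hold for every scheme $X$ locally of finite type over $\CC$.
\begin{enumerate}
\item A morphism $p\colon Y\to X$ locally of finite type is a geometric cover precisely when $p^\an$ is a covering space.
\item The functor $Y\mapsto Y^\an$ is an equivalence from the geometric covers of $X$ to the algebraizable covering spaces of $X^\an$.
\end{enumerate}
In addition, subobjects and quotients of an algebraizable covering space are algebraizable.
\end{mainthm}

\begin{mainthm}\label{thmII}
{\rm(cf.~\ref{dense})} If $X$ is connected, then monodromy defines a natural homomorphism with dense image
\[\pi_1^\tp(X^\an,x_0)\longrightarrow\pi_1^\pet(X,x_0).\]
A continuous homomorphism from $\pi_1^\pet(X,x_0)$ to a discrete group is trivial as soon as it kills the image of $\pi_1^\tp(X^\an,x_0)$.
\end{mainthm}

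The main difficulty is to trivialize the infinitely many sheets of a geometric cover over a single neighborhood of a non-normal point $x$. The proof in \cite{YZ22}, the only earlier one that we know, proceeds by induction on $\dim X$. It glues a trivialization on the normalization $T$ to a trivialization on the singular locus. The gluing rests on two van Kampen type equivalences, which in turn rest on effective descent of \'etale spaces along proper surjections.

Our observation is that no gluing is needed, because \emph{$(T\times_XT)^\an$ is locally connected}. Trivialize the cover on $T^\an$ near the preimages of $x$, labelling the sheets by the fiber over $x$. The two pullbacks of this trivialization to the fiber square agree over $x$, hence on the connected components through the points over $x$. These components are open and do not depend on the sheet, so the trivialization comes from a neighborhood of $x$. The singular locus never appears.

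The second simplification concerns subobjects and quotients. In \cite{YZ22} they are algebraized over $T$ by the Riemann Existence Theorem and then brought down to $X$, for quotients by proper descent of geometric covers. We use only the fact that the two fundamental groups have the same orbits on every fiber. Applied to graphs, subsets, equivalence relations and tuples, this gives full faithfulness, subobjects, quotients and density, respectively.

Several ideas are borrowed. Passing to the normalization, using simply connected neighborhoods there, and shrinking by means of a closed map all come from \cite[\S1]{YZ22}. Section 2 condenses \cite[\S2]{YZ22}, with one base change instead of two and a count of sheets in place of Zariski's Main Theorem. That preservation of connectedness implies full faithfulness and density is a standard principle of Galois theory, which \cite{YZ22} quotes from M.~Lara \cite{Lara}. For sheaves with finite-dimensional stalks, descent of local constancy along proper surjections is treated by J.-L.~Verdier \cite[Lemme 2.2.2]{Ver76} and R.~Virk \cite{Virk}. Virk's argument starts by extending a basis of the stalk to a common neighborhood, which is the step that is unavailable for an infinite fiber (cf.~\ref{example}).

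\subsection*{Notation and conventions.}
The schemes $X,Y,Z,T$ are locally of finite type over $\CC$. They need not be reduced, separated or quasi-compact. A geometric cover is separated, since its source is locally Noetherian and valuative lifts are unique. Base points lie in $X(\CC)$, so that both fundamental groups are defined.

A \emph{covering space} of $X^\an$ is a local isomorphism of analytic spaces $E\to X^\an$ which is topologically a covering map. Its fibers may be infinite or empty. The structure sheaf of $E$ is the inverse image of that of $X^\an$, so these objects and their morphisms are the same as in topology. We write $\Cov(X^\an)$ for their category, and $\Cov(X)$ for that of geometric covers.

Apart from textbook facts on schemes and covering spaces, we use three results, all of which are also used in \cite{YZ22}.
\begin{enumerate}
\item[(A)] \cite[Expos\'e XII, 1.2, 2.4, 3.1, 3.2]{SGA1}. Analytification commutes with fiber products. A scheme $X$ is connected if and only if $X^\an$ is. A morphism $p$ is \'etale (resp.~separated, an isomorphism) if and only if $p^\an$ is a local isomorphism (resp.~separated, an isomorphism). If $p$ is finite and surjective, then $p^\an$ is a closed surjection with finite fibers.
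\item[(B)] Every point of $X^\an$ has a basis of contractible open neighborhoods, because $X^\an$ is locally triangulable \cite{Loj64}. This also justifies \eqref{eq:top}.
\item[(C)] \cite[7.2.5, 7.3.9, 7.4.1, 7.4.2]{BS15}. Let $X$ be connected, and let $F$ be the functor on $\Cov(X)$ which takes the fiber over $x_0$. By definition $\pi_1^\pet(X,x_0)$ is $\Aut(F)$, with the topology of pointwise convergence on the discrete sets $F(Y)$. The functor $F$ induces the equivalence \eqref{eq:proet}.
\end{enumerate}
The proof of Theorem \ref{thmI} (1) uses only (A) and (B).

\section{Geometric Covers are Locally Trivial}

The case of a normal base is a known consequence of \cite[Lemma 7.4.10]{BS15}. For completeness we prove it by counting points.

\begin{lem}\label{normal}
Let $p\colon Y\to X$ be a geometric cover with $X$ normal. Then $p^\an$ is a trivial covering space over every simply connected open subset of $X^\an$.
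\end{lem}

\begin{proof}
Both $X$ and $Y$ are normal, so they are disjoint unions of integral schemes. A disjoint union of trivial covering spaces is trivial. It therefore suffices to show that $p^\an$ is a covering space when $X$ and $Y$ are integral.

Let $K$ be an algebraic closure of $\CC(X)$, and put $d=[\CC(Y):\CC(X)]<\infty$. Given $x\in X(\CC)$, choose a valuation ring $R$ of $K$ dominating $\mathcal O_{X,x}$, and let $k$ be its residue field. Monic polynomials over $R$ split into linear factors, so $R$ is henselian. The maps
\[\Hom_X(\Spec K,Y)\longleftarrow\Hom_X(\Spec R,Y)\longrightarrow\Hom_X(\Spec k,Y)\]
are bijective, the first by the valuative criterion and the second by Hensel's lemma for \'etale morphisms \cite[Tag 04GG]{Stacks}. The set on the left has $d$ elements, and the set on the right is $p^{-1}(x)$. Thus every fiber of $p^\an$ has $d$ points.

As $p^\an$ is a separated local isomorphism, the $d$ points over $x$ have disjoint open neighborhoods which map isomorphically onto one open neighborhood $U$ of $x$. By the count just made, they exhaust the preimage of $U$.
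\end{proof}

\begin{thm}\label{forward}
The analytification of a geometric cover $p\colon Y\to X$ is a covering space.
\end{thm}

\begin{proof}
We may assume that $X$ is affine. Let $T$ be the normalization of $X_{\mathrm{red}}$. The maps $f\colon T\to X$ and $g\colon T\times_XT\to X$ are finite and surjective. Since $p^\an$ is a local isomorphism, the assertion is topological. For the rest of the proof we work with the spaces of complex points and omit the superscript ``$\an$''.

Fix $x\in X$, and let $J$ be the discrete set $p^{-1}(x)$. By (B), the finitely many points of $f^{-1}(x)$ have disjoint simply connected open neighborhoods in the Hausdorff space $T$. Let $V$ be their union. By \ref{normal}, the pullback of $Y$ is trivial over each of these neighborhoods, and we label its sheets by their points over $x$. This gives a homeomorphism
\begin{equation}\label{eq:triv}
V\times J\xrightarrow{\ \cong\ }V\times_XY,\qquad (t,y)\longmapsto(t,\tau_y(t)),
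\end{equation}
such that $\tau_y(t)=y$ whenever $f(t)=x$.

Let $W$ be the union of the connected components of $V\times_XV$ which meet $g^{-1}(x)$. Then
\begin{equation}\label{eq:agree}
\tau_y(t)=\tau_y(t')\qquad\text{for all $(t,t')\in W$ and all $y\in J$.}
\end{equation}
Indeed, the $J$-coordinate of $(t,\tau_y(t'))$ under \eqref{eq:triv} is a continuous function $V\times_XV\to J$. It equals $y$ on $g^{-1}(x)$, hence on $W$.

The set $W$ contains $g^{-1}(x)$. It is open in $T\times_XT$, because this space is locally connected by (B). As $g$ is closed,
\[U=X\setminus g\bigl((T\times_XT)\setminus W\bigr)\]
is an open neighborhood of $x$ with $g^{-1}(U)\subseteq W$. Looking at the diagonal, we see that $f^{-1}(U)\subseteq V$. The closed surjection $f^{-1}(U)\to U$ is a quotient map, and each $\tau_y$ is constant on its fibers by \eqref{eq:agree}. So $\tau_y=s_y\circ f$ on $f^{-1}(U)$ for a continuous section $s_y\colon U\to Y$ of $p$. The continuous map
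\[U\times J\longrightarrow p^{-1}(U),\qquad (u,y)\longmapsto s_y(u)\]
is bijective by \eqref{eq:triv}. It is open because sections of a local homeomorphism are open. Hence $p$ is trivial over $U$.
\end{proof}

\begin{rmk}\label{example}
Local contractibility of $T$ alone would not be enough for the topological argument. Take $T=[-1,1]$, and form $X$ by identifying $1/n$ with $-1/n$ for all $n\geq1$. Form $Y$ from $T\times\mathbb N$ by identifying $(1/n,j)$ with $(-1/n,\sigma_n(j))$, where $\sigma_n$ transposes $n$ and $n+1$. Each $j$ is fixed by almost all $\sigma_n$, so $Y\to X$ is a local homeomorphism. It becomes trivial over $T$, but it is not trivial near the image of $0$. Here $T\times_XT$ is not locally connected.
\end{rmk}

\section{Algebraizable Covering Spaces Satisfy the Valuative Criterion}

\begin{lem}\label{section}
Let $p\colon Y\to X$ be a morphism such that $p^\an$ is a covering space. If $X$ is normal and integral, then every section of $p$ over the generic point extends to $X$.
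\end{lem}

\begin{proof}
By (A), $p$ is \'etale and separated, so $Y$ is normal. Replace $Y$ by the connected component which contains the image of the section. Then $Y$ is integral, and $p^\an$ is still a covering space because $X^\an$ is locally connected.

The section spreads out to a section $s\colon U\to p^{-1}(U)$ over a nonempty Zariski open $U\subseteq X$. As $p$ is \'etale and separated, $s$ is an open and closed immersion. As $p^{-1}(U)$ is irreducible, $s$ is an isomorphism. So $p^\an$ has one sheet over $U^\an$, and hence over all of the connected space $X^\an$. By (A), $p$ is an isomorphism.
\end{proof}

\begin{thm}\label{backward}
A morphism $p\colon Y\to X$ whose analytification is a covering space is a geometric cover.
\end{thm}

\begin{proof}
By (A), $p$ is \'etale and separated. It remains to construct a lift in each commutative square
\[
\xymatrix{
\Spec K\ar[r]\ar[d]&Y\ar[d]^{p}\\
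\Spec R\ar[r]\ar@{-->}[ur]&X
}
\]
where $R$ is a valuation ring with fraction field $K$. The horizontal arrows factor through affine opens $\Spec A\subseteq X$ and $\Spec B\subseteq p^{-1}(\Spec A)$. Choose finitely many generators of the $\CC$-algebra $B$, and write their images in $K$ as $a_i/b_i$ with $a_i,b_i\in R$. Let $S$ be the normalization of the $A$-subalgebra of $R$ generated by the $a_i$ and $b_i$. Then $S$ is a normal domain of finite type over $\CC$, and $S\subseteq R$ because $R$ is integrally closed.

The map $B\to K$ lands in $\Frac S$, so it defines a section of $Y\times_X\Spec S\to\Spec S$ over the generic point. Covering spaces are stable under base change, so \ref{section} extends this section to $\Spec S$. The composite $\Spec R\to\Spec S\to Y$ is the required lift.
\end{proof}

\section{Morphisms, Subobjects and Quotients}

For connected $X$, put $\Gamma=\pi_1^\tp(X^\an,x_0)$ and $\Pi=\pi_1^\pet(X,x_0)$, and write $F$ for the fiber over $x_0$ in both $\Cov(X)$ and $\Cov(X^\an)$. By \ref{forward}, both groups act on $F(Y)=F(Y^\an)$, functorially in $Y\in\Cov(X)$. In particular, both act diagonally on the fiber $F(Y)\times F(Z)$ of a product $Y\times_XZ$ of geometric covers.

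\begin{lem}\label{orbits}
Let $X$ be connected and $Y\in\Cov(X)$. Then $\Gamma$ and $\Pi$ have the same orbits on $F(Y)$, hence the same stable subsets.
\end{lem}

\begin{proof}
The equivalences \eqref{eq:top} and \eqref{eq:proet} respect disjoint unions. So the $\Gamma$-orbits are the fibers of the connected components of $Y^\an$, and the $\Pi$-orbits are the fibers of the connected components of $Y$. These components correspond by (A).
\end{proof}

\begin{thm}\label{ff}
For any $X$, the functor $(-)^\an\colon\Cov(X)\to\Cov(X^\an)$ is fully faithful. Moreover, let $Y\in\Cov(X)$ and $E\in\Cov(X^\an)$. If there is an injection $E\to Y^\an$ or a surjection $Y^\an\to E$ over $X^\an$, then $E\cong Z^\an$ for some $Z\in\Cov(X)$.
\end{thm}

\begin{proof}
Treating each connected component separately, we may assume that $X$ is connected and use \eqref{eq:top} and \eqref{eq:proet}.

Let $Y,Z\in\Cov(X)$. A map $F(Y)\to F(Z)$ is equivariant exactly when its graph is a stable subset of $F(Y\times_XZ)$. By \ref{orbits}, this condition is the same for $\Gamma$ and for $\Pi$. This proves full faithfulness.

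An injection $E\to Y^\an$ presents $F(E)$ as a $\Gamma$-stable subset of $F(Y)$. A surjection $Y^\an\to E$ presents $F(E)$ as the quotient of $F(Y)$ by an equivalence relation, which is a $\Gamma$-stable subset of $F(Y\times_XY)$. By \ref{orbits}, the subset or the relation is $\Pi$-stable, so $F(E)$ inherits a continuous $\Pi$-action. By \eqref{eq:proet}, the map $F(E)\to F(Y)$ (resp.~$F(Y)\to F(E)$) is then the map on fibers of a morphism $Z\to Y$ (resp.~$Y\to Z$) in $\Cov(X)$, under a bijection $F(Z)\cong F(E)$. This bijection is $\Gamma$-equivariant, since on both sides the action is induced from $F(Y)$. Hence $Z^\an\cong E$ by \eqref{eq:top}.
\end{proof}

Theorems \ref{forward} and \ref{backward} give Theorem \ref{thmI} (1), and they show that the essential image of $\Cov(X)$ consists of the algebraizable covering spaces. Theorem \ref{ff} gives the rest of Theorem \ref{thmI}.

\section{The Monodromy Map}

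\begin{thm}\label{dense}
Let $X$ be connected and $x_0\in X(\CC)$. Monodromy defines a homomorphism
\[c\colon\pi_1^\tp(X^\an,x_0)\longrightarrow\pi_1^\pet(X,x_0)\]
which is natural in $(X,x_0)$, lifts the usual map to $\pi_1^\et(X,x_0)$, and has dense image.

If $u$ is a continuous homomorphism from $\pi_1^\pet(X,x_0)$ to a discrete group, then $u$ and $u\circ c$ have the same image. In particular, $u\circ c$ is surjective if $u$ is, and $u$ is trivial if $u\circ c$ is.
\end{thm}

\begin{proof}
The functorial action of $\Gamma$ on the sets $F(Y)$ is a homomorphism $c\colon\Gamma\to\Aut(F)=\Pi$. Restricting to finite \'etale covers gives the usual map to $\pi_1^\et(X,x_0)$, by the definition of that map. For a pointed morphism $h\colon X'\to X$, the monodromy of $h^*Y$ along a loop $\gamma$ is that of $Y$ along $h^\an\circ\gamma$. This proves naturality.

A basic neighborhood of $\sigma\in\Pi$ consists of the elements which agree with $\sigma$ on finitely many points $y_i\in F(Y_i)$, $1\leq i\leq n$. By \ref{orbits} for $Y_1\times_X\cdots\times_XY_n$, some $\gamma\in\Gamma$ sends $(y_1,\dots,y_n)$ to $(\sigma y_1,\dots,\sigma y_n)$. Then $c(\gamma)$ lies in this neighborhood, so $c(\Gamma)$ is dense. Finally, every nonempty fiber of $u$ is open, and therefore meets $c(\Gamma)$.
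\end{proof}

\begin{thebibliography}{Stacks}

\bibitem[BS15]{BS15} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem[Lar24]{Lara} M.~Lara, \emph{Fundamental exact sequence for the pro-\'etale fundamental group}, Algebra Number Theory \textbf{18} (2024), no.~4; arXiv:1910.14015.

\bibitem[\L oj64]{Loj64} S.~\L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 449--474.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, with two expos\'es by Mme M.~Raynaud, Lecture Notes in Mathematics \textbf{224}, Springer, 1971.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Ver76]{Ver76} J.-L.~Verdier, \emph{Classe d'homologie associ\'ee \`a un cycle}, Ast\'erisque \textbf{36--37} (1976), 101--151.

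\bibitem[Vir22]{Virk} R.~Virk, \emph{A remark on Ehresmann's fibration theorem}, arXiv:2201.07967 (2022).

\bibitem[YZ22]{YZ22} J.-K.~Yu and L.~Zhang, \emph{A comparison theorem for the pro-\'etale fundamental group}, arXiv:2206.01383 (2022).

\end{thebibliography}
\end{document}
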